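# A short proof of Starčič's Stein neighbourhood theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a compact subvariety of a complex space, with Stein interior and strongly pseudoconvex $C^2$ boundary. Starčič proved that the union of $A$ with a suitable holomorphically convex compact set $K$ has a basis of Stein neighbourhoods. We give a short proof of this theorem in full generality. The neighbourhoods are sublevel sets of an explicit sum $\rho+e^{t\rho}q+MH$, and the main estimate is one completed square. The proof also shows that $A\cup K$ is holomorphically convex in a Stein neighbourhood.

## 1. Introduction

Complex spaces are reduced and paracompact. We abbreviate "strictly plurisubharmonic" to *spsh*.

Let $A$ be a compact subset of a complex space $X$. Let $bA\subset A$ be a closed set such that $A^\circ=A\setminus bA$ is a closed complex subvariety of $X\setminus bA$. We say that $A$ has *embedded strongly pseudoconvex $C^2$ boundary* if every $p\in bA$ has a *boundary chart*. This is a holomorphic embedding $(z,w)$ of a neighbourhood $O\subset X$ of $p$ onto a closed subvariety of a product of polydiscs $D\times D'$, under which

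$$
A\cap O=\{(z,g(z)):z\in D,\ h(z)\le0\},\qquad
bA\cap O=\{(z,g(z)):z\in D,\ h(z)=0\}. \tag{1}
$$

Here $h:D\to\mathbb R$ is a $C^2$ spsh function with $dh\ne0$, and $g:D\to D'$ is a $C^2$ map that is holomorphic on $\{h<0\}$. Thus $A$ is locally a graph over a piece of a strongly pseudoconvex domain, and the graphing map has been extended in any $C^2$ way across the boundary. This is the description in [St, §2]. Both $X$ and $A^\circ$ may be singular, and neither need have pure dimension.

**Theorem 1** (Starčič [St, Theorem 1.1]). *Let $A\subset X$ be a compact subvariety with embedded strongly pseudoconvex $C^2$ boundary and Stein interior $A^\circ$. Let $K$ be a compact $\mathcal O(\Omega)$-convex subset of a Stein open set $\Omega\subset X$. Assume that $K\cap bA=\emptyset$ and that $A\cap K$ is $\mathcal O(A)$-convex. Then $A\cup K$ has a basis of open Stein neighbourhoods in $X$.*

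We only use that $A\cap K$ is $\mathcal O(A^\circ)$-convex. This follows from the hypothesis under any of the usual meanings of $\mathcal O(A)$.

### Previous results

Siu [Si] proved that a Stein subvariety without boundary has Stein neighbourhoods. Colţoiu [C] and Demailly [D] gave simpler proofs. For the version with a compact set $K$, see [C] and [F1, Theorem 2.1].

Drinovec Drnovšek and Forstnerič [DF, Theorem 2.1] adapted Demailly's method to prove Theorem 1 for curves. Starčič extended their argument to all dimensions, and to my knowledge his is the only previous proof of the full theorem. For curves, Forstnerič [F3] later removed the condition $K\cap bA=\emptyset$ by using Stolzenberg's theorem on hulls of curves. Graphs of maps were treated by other methods in [F2] and [P].

### What is new

The main contribution is a simpler construction. It proves the following stronger statement, in which $W$ does not depend on $U$.

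**Theorem 2.** *Under the hypotheses of Theorem 1, the set $Y=A\cup K$ has a relatively compact open neighbourhood $W$ with the following property. For every open set $U\supset Y$ there is a function $u\in C^2(X)$ that is spsh on $\overline W$, negative on $Y$, and positive on $\overline W\setminus U$.*

**Corollary 3.** *The set $A\cup K$ is $\mathcal O(\omega)$-convex in some Stein neighbourhood $\omega$.*

I have not found this corollary in the literature. For curves, whose boundary is there allowed to meet $K$, holomorphic convexity is proved in [F3, §2] for special pairs $(A,K)$ and left open in general.

Let $f_j$ denote local defining maps of $A$. The proof simplifies that of [St] in three places.

1. In [St], the functions $\log(\delta+|f_j|^2)+\tau_j$, with $\tau_j\to-\infty$ at the edges of the charts, are glued by a regularized maximum. The domain depends on $\delta$, and the estimates must be uniform as $\delta\to0$. We use one fixed $C^2$ function $q=\sum\theta_j^2|f_j|^2$ and the identity (6).
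2. In [St], the $f_j$ are compared near $bA$ through second-order Taylor estimates. We use only that they are Lipschitz.
3. To obtain an spsh function near $A\cup K$, [St] starts from a global spsh defining function on $A$. It is extended by a second logarithmic patching and joined to $K$ by another regularized maximum, with details referred to [DF] and [F1]. We obtain it by reusing $q$ and the local boundary functions.

No Stein neighbourhood theorem and no extension theorem for plurisubharmonic functions is assumed.

Several ideas are borrowed. The plan of adding a term that grows away from $A$ to an spsh function comes from [D] and [DF], and bumping the local defining functions of $bA$ comes from [St]. Sums like $q$ appear in Demailly–Păun [DP, Lemma 2.1], where their logarithms are shown to be quasi-plurisubharmonic. Lemma 4 below is an exponentiated, pointwise form of that fact. Adding squares of defining functions to make an extension spsh is a classical device; compare [R].

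## 2. Preliminaries

Besides basic facts on analytic sets, the proofs of Theorems 1 and 2 use two classical results.

**(N)** A complex space with a $C^2$ spsh exhaustion function is Stein (Narasimhan [N]; see also [AN, Theorem 1]).

**(S)** Let $Z$ be a Stein space, $E\subset Z$ a compact $\mathcal O(Z)$-convex set, and $N\supset E$ an open set. Then some smooth spsh function on $Z$ is negative on $E$ and positive on $Z\setminus N$. (See [Hö, Theorem 5.1.6]; the proof applies to Stein spaces, as noted in [F3, §2].)

**Levi forms.** A function on $X$ is $C^2$ if, in a local embedding near each point, it extends to a $C^2$ function on the ambient Euclidean space. We write $Lu\succeq0$ at $x$ if some such extension has positive semidefinite Levi form at $x$. We call $u$ *spsh at $x$* if some extension has positive definite Levi form at $x$. The latter condition is open in $x$.

Neither condition depends on the embedding. Indeed, two local embeddings satisfy $\iota=F\circ\iota'$ and $\iota'=F'\circ\iota$ with $F,F'$ holomorphic. An extension $\tilde u$ for $\iota$ gives the extension $\tilde u\circ F+|F'\circ F-\mathrm{id}|^2$ for $\iota'$, and this preserves both conditions.

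A *cutoff* is a smooth function $X\to[0,1]$ with compact support.

**Absorption.** *Let $S\subset X$ be compact, let $u,v\in C^2(X)$, and suppose $Lv\succeq0$ on $S$. Suppose that for each $x\in S$ there is $C_x\ge0$ such that $u+C_xv$ is spsh at $x$. Then $u+Cv$ is spsh on $S$ for all large $C$.*

To see this, cover $S$ by finitely many open sets on which some $u+C_xv$ is spsh, and take $C\ge\max C_x$. Note that $C_x$ exists whenever $u$ or $v$ is spsh at $x$.

**Barriers.** Put $Y=A\cup K$. A *barrier* is a $C^2$ function $v\ge0$ on $X$ such that, on some neighbourhood of $Y$, we have $Lv\succeq0$ and $v$ is spsh wherever $v>0$. Finite sums of barriers are barriers. Write $b_+=\max(b,0)$.

**(B)** *If $b\in C^2(X)$ is spsh at every point of $Y\cap\{b\ge0\}$, then $b_+^3$ is a barrier.*

Indeed, near each point of $Y$ the function $b$ is either negative or spsh. The function $s\mapsto s_+^3$ is $C^2$, convex and nondecreasing, with positive derivative for $s>0$.

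## 3. Proof of Theorem 2

### Step 1. Two barriers at the boundary

Fix $p\in bA$ and a boundary chart (1) at $p$, and put $f=w-g(z)$. Take a cutoff $\eta$ supported in $O\setminus K$ and equal to $1$ near $p$. Set

$$
r=\eta\cdot\bigl(h(z)+|f|^2\bigr)\in C^2(X).
$$

Then $r\le0$ on $Y$ and $r=0$ on $bA$. The Levi form of $h(z)+|f|^2$ at $p$ in the direction $(\xi_1,\xi_2)$ is $Lh(\xi_1)+|\xi_2-dg(\xi_1)|^2$. Hence $r$ is spsh near $p$.

Take a cutoff $\chi$ equal to $1$ on an open neighbourhood $V$ of $p$, with support so small that $\eta=1$ and $r$ is spsh on $\operatorname{supp}\chi$. By absorption, the function

$$
b=Cr+2(\chi-1)
$$

is spsh on $\operatorname{supp}\chi$ for some $C>0$. Moreover:

- $b\le0$ on $Y$, and $b\le-2$ on $Y\setminus\operatorname{supp}\chi$, which contains $K$;
- $b=0$ on $bA\cap V$, and $b\ge Ch(z)$ on $V$.

Cover $bA$ by finitely many such sets $V_1,\dots,V_m$, with corresponding data $z_j,w_j,h_j,g_j,f_j,b_j$. By (B), the functions

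$$
H=\sum_{j=1}^m(b_j)_+^3,\qquad P=\sum_{j=1}^m(b_j+1)_+^3
$$

are barriers. With $\Lambda=\{H=0\}$, the listed properties give

$$
Y\subset\Lambda,\qquad h_j(z_j)\le0\ \text{ on }\Lambda\cap V_j\quad(1\le j\le m), \tag{2}
$$

$$
P=0\ \text{ on }K,\qquad P>0\ \text{ on }bA. \tag{3}
$$

### Step 2. A sum of squares

Cover the compact set $A\setminus(V_1\cup\dots\cup V_m)$ by finitely many open sets $V_j\subset X\setminus bA$, $j>m$. Choose them so that each carries a holomorphic map $f_j$ whose components generate the ideal sheaf of $A$ on $V_j$. Put also $V_0=X\setminus A$ and $f_0=1$. Take a smooth partition of unity $(\theta_j)$ on $X$ subordinate to the cover $(V_j)$, and define

$$
q=\sum_j\theta_j^2|f_j|^2\in C^2(X).
$$

By (1) and (2), a point of $\Lambda\cap V_j$ is a zero of $f_j$ exactly when it lies in $A$. Hence

$$
q=0\ \text{ on }A,\qquad q>0\ \text{ on }\Lambda\setminus A. \tag{4}
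$$

Also $Lq\succeq0$ on $A$, because $q$ vanishes there and has nonnegative local extensions.

**Lemma 4.** *If $\rho\in C^2(X)$ is spsh on a compact set $S\subset\Lambda$, then $L(e^{t\rho}q)\succeq0$ on $S$ for all large $t$.*

*Proof.* By compactness it suffices to work near one point $a\in S$. Only the indices $j$ with $a\in V_j$ matter, since the other $\theta_j$ vanish near $a$. Fix $k$ with $\theta_k(a)>0$. We claim that $|f_j|\le C|f_k|$ on $\Lambda$ near $a$.

- If $a\notin A$, this holds because $f_k(a)\ne0$.
- If $a\in A^\circ$, then near $a$ the maps $f_j$ and $f_k$ are holomorphic and generate the same ideal.
- If $a\in bA$, use the $k$-th boundary chart. For $x=(z,w)\in\Lambda$ near $a$, the point $x^*=(z,g_k(z))$ lies in $A$ by (2), and it is also near $a$. Since $f_j$ is Lipschitz near $a$ and vanishes on $A$,
$$|f_j(x)|=|f_j(x)-f_j(x^*)|\le C|x-x^*|=C|f_k(x)|.$$

This proves the claim. Since $q\ge\theta_k^2|f_k|^2$, it follows that

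$$
\sum_j|f_j|^2\le C_1q\quad\text{on }\Lambda\text{ near }a. \tag{5}
$$

Fix a local embedding at $a$. Extend $\rho$ to an spsh function and the $\theta_j$ to smooth real functions. For $1\le j\le m$, extend $z_j,w_j$ holomorphically and keep the formula $f_j=w_j-g_j(z_j)$. Extend the other $f_j$ holomorphically.

By continuity, the second-order Taylor polynomial of $g_j$ is holomorphic at every point of $\{h_j\le0\}$. By (2), the same is true of each $f_j$ at every point of $\Lambda$ near $a$. At these points we may therefore compute Levi forms as if the $f_j$ were holomorphic.

For a unit vector $\xi$, write $v'=\partial v(\xi)$, and write $Lv$ for the Levi form of $v$ in the direction $\xi$. For a holomorphic map $f$ and a real function $\theta$,

$$
e^{-t\rho}L\bigl(e^{t\rho}\theta^2|f|^2\bigr)
=\bigl|\theta f'+(2\theta'+t\theta\rho')f\bigr|^2
+\bigl(t\theta^2L\rho+2\theta L\theta-2|\theta'|^2\bigr)|f|^2. \tag{6}
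$$

Where $\theta\ne0$, this is the product rule $L(e^s|f|^2)=e^s\bigl(|f'+s'f|^2+|f|^2Ls\bigr)$ with $s=t\rho+\log\theta^2$. Where $\theta=0$, both sides equal $2|\theta'|^2|f|^2$.

Near $a$ we have $L\rho\ge\varepsilon$ and $2\theta_jL\theta_j-2|\theta_j'|^2\ge-C_2$, with positive constants independent of $\xi$ and $t$. Sum (6) over $j$, drop the squares, and use (5). For $t\ge0$ this gives

$$
e^{-t\rho}L(e^{t\rho}q)\ge(t\varepsilon-C_1C_2)\,q\quad\text{on }\Lambda\text{ near }a.
$$

The right side is nonnegative for $t\ge C_1C_2/\varepsilon$. ∎

### Step 3. A barrier that vanishes on $K$

**Lemma 5.** *There is a barrier $\psi$ with $\psi=0$ on $K$ and $\psi>0$ on $A\setminus\Omega$.*

*Proof.* By (S), there is a smooth spsh function $\varphi$ on $A^\circ$ that is negative on $A\cap K$ and positive on $A^\circ\setminus\Omega$. By (3), the set $A_0=A\cap\{P=0\}$ is a compact subset of $A^\circ$ containing $A\cap K$. The singular locus of $A^\circ$ is compact by (1). It is therefore finite, since $A^\circ$ is Stein.

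Cover $A_0$ by finitely many open sets $N_i\subset X\setminus bA$ on which $\varphi$ has spsh extensions $\varphi_i$. Such local extensions exist by the definition of spsh. Arrange that each singular point in $A_0$ lies in only one $N_i$. Take cutoffs $\eta_i$ supported in $N_i$ with $\sum\eta_i=1$ near $A_0$, and put

$$
\Phi=\sum_i\eta_i\varphi_i,\qquad b=\Phi+C(q+P).
$$

We claim that $b$ is spsh on $A$ for large $C>0$. Since $L(q+P)\succeq0$ on $A$, by absorption it suffices to find a suitable constant at each $x\in A$.

- If $x\notin A_0$, then $P$ is spsh at $x$, and hence so is $q+P$.
- If $x\in A_0$ is a singular point of $A$, then $\Phi$ equals one $\varphi_i$ near $x$, so it is spsh at $x$.
- If $x\in A_0$ is a regular point of $A$, embed $X$ locally in a Euclidean space, and let the components of a holomorphic map $G$ generate the ideal of $X$. The extension $\sum\theta_j^2|f_j|^2+|G|^2$ of $q$ has Levi form $\sum\theta_j^2|df_j(\xi)|^2+|dG(\xi)|^2$ at $x$. Its null space is $T_xA$. On $T_xA$, the Levi form of any extension of $\Phi$ is that of $\varphi$, which is positive definite. So a large constant works at $x$.

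Fix such a $C$. On $A_0$ we have $b=\varphi$. On $A\setminus(A_0\cup\Omega)$ we have $\Phi\ge0$ and $P>0$. Thus $b<0$ on $A\cap K$ and $b>0$ on $A\setminus\Omega$.

The compact set $K\cap\{b\ge0\}$ is disjoint from $A$. Subtract from $b$ a large multiple of a cutoff that equals $1$ on this set and vanishes near $A$. This makes $b$ negative on all of $K$ and does not change it near $A$. By (B), $\psi=b_+^3$ is the required barrier. ∎

### Step 4. The function $u$

Choose a relatively compact open set $W\supset Y$ so small that the barrier properties of $H$ and $\psi$ hold on $\overline W$, and that $\overline W\subset\Omega\cup\{\psi>0\}$. Then $E=\overline W\cap\{\psi=0\}$ is a compact subset of $\Omega$ containing $K$. Fix a cutoff $\chi$ supported in $\Omega$ and equal to $1$ near $E$.

Now let $U\supset Y$ be open. By (S), there is a smooth spsh function $\sigma$ on $\Omega$ that is negative on $K$ and positive on $\Omega\setminus U$. Put

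$$
\rho=\chi\sigma+(1-\chi)+C\psi .
$$

The function $\chi\sigma+(1-\chi)$ is spsh on $E$, and $\psi$ is spsh on $\overline W\setminus E$. By absorption we can fix $C>0$ so that $\rho$ is spsh on $\overline W$. By construction, $\rho<0$ on $K$ and $\rho>0$ on $X\setminus U$.

Fix $c>\max_Y(\rho+q)$. For $t,M>0$ define

$$
u_0=\rho+e^{t\rho}q-c,\qquad u=u_0+MH .
$$

Since $q=0$ on $A$ and $\rho<0$ on $K$, we have $e^{t\rho}q\le q$ on $Y$. Also $H=0$ on $Y$. Hence $u<0$ on $Y$ for all $t$ and $M$.

*Choice of $t$.* Let $S=\overline W\cap\Lambda$. Both $\rho$ and $q$ are positive on the compact set $S\setminus U$, the latter by (4). So $u_0>0$ on $S\setminus U$ for large $t$. By Lemma 4, $u_0$ is also spsh on $S$ for large $t$. Fix a $t$ with both properties.

*Choice of $M$.* On $\overline W$ we have $LH\succeq0$, and $H$ is spsh on $\overline W\setminus S$. By absorption, $u$ is spsh on $\overline W$ for large $M$. The compact set $\{x\in\overline W\setminus U:u_0(x)\le0\}$ is disjoint from $S$, so $H$ is bounded below on it by a positive constant. Hence $u>0$ on $\overline W\setminus U$ for large $M$.

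This proves Theorem 2. ∎

## 4. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Let $U$ be an open neighbourhood of $Y$. We may assume $U\subset W$. Take $u$ from Theorem 2 and set

$$
\omega=\{x\in W:u(x)<0\}.
$$

Then $Y\subset\omega\subset U$. For each $\varepsilon>0$, the set $\{x\in\omega:u(x)\le-\varepsilon\}$ equals $\{x\in\overline W:u(x)\le-\varepsilon\}$, so it is compact. Therefore $-1/u$ is an spsh exhaustion function on $\omega$. By (N), $\omega$ is Stein. ∎

*Proof of Corollary 3.* Fix a Stein neighbourhood $\omega\subset W$ of $Y$. For $x\in\omega\setminus Y$, apply Theorem 2 with $U=X\setminus\{x\}$. This gives a $C^2$ plurisubharmonic function on $\omega$ that is negative on $Y$ and positive at $x$. So $Y$ equals its hull with respect to the continuous plurisubharmonic functions on $\omega$. In a Stein space this hull coincides with the holomorphically convex hull ([N], [FN]; see also [F3, §2]). ∎
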